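\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\sub}{\subseteq}
\newcommand{\twoom}{{}^\omega 2}

\title{The shiftable sets of the Marczewski ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that a subset of an uncountable Polish group can be translated off every Marczewski null set if and only if it has fewer than $\cov(s_0)$ elements. This is the optimal form of a theorem of Brendle and Wohofsky, who ruled out sets of size continuum. We obtain the same characterization for the Silver ideal, and we answer all the questions posed in their paper.
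\end{abstract}

\section{Introduction}

\subsection{Definitions and earlier work}

Let $G$ be an uncountable Polish group. We write groups multiplicatively, with neutral element $e$, and put $XY := \{xy : x \in X,\ y \in Y\}$. The exception is the main example $\twoom$, whose operation, coordinatewise addition modulo~$2$, is denoted by~$+$.

A \emph{Cantor set} is a homeomorphic copy of $\twoom$. A set $Y \sub G$ is \emph{Marczewski null} if each Cantor set in $G$ contains a Cantor set that misses $Y$. Using nonempty perfect sets instead of Cantor sets gives the same notion. The Marczewski null sets form a $\sigma$-ideal $s_0$ (see~\cite{Marczewski}), which is invariant under translations and under inversion.

For an ideal $\I$, the covering number $\cov(\I)$ is the least number of members of $\I$ that cover the underlying space, and the additivity $\add(\I)$ is the least number of members of $\I$ whose union is outside $\I$. For $s_0$ these cardinals do not depend on $G$. Indeed, by the perfect set theorem, $Y \in s_0$ if and only if each uncountable Borel set has an uncountable Borel subset missing $Y$, and all uncountable Polish spaces are Borel isomorphic. Since sets of size less than $\cc$ are Marczewski null, we have (see~\cite{JMS})
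\begin{equation}\label{eq:bounds}
\aleph_1 \leq \add(s_0) \leq \cov(s_0) \leq \cf(\cc).
\end{equation}

\begin{defi}
Let $\I$ be an ideal on $G$. We call $X \sub G$ \emph{$\I$-shiftable} if there is no $Y \in \I$ with $XY = G$, and \emph{$\I$-additive} if $XY \in \I$ whenever $Y \in \I$.
\end{defi}

If $\I$ is closed under inversion, then $X$ is $\I$-shiftable exactly when each member of $\I$ misses some left translate of $X$. In $\twoom$, the shiftable sets of the meager ideal are the strong measure zero sets, by a theorem of Galvin, Mycielski and Solovay~\cite{GMS}, and those of the measure zero ideal are called strongly meager. Under CH both classes have uncountable members. Laver~\cite{Laver} and Carlson~\cite{Carlson}, respectively, showed that consistently they have none. Recent work on shiftable and additive sets for ideals with a Borel base can be found in~\cite{Cieslak,CPZ}.

The study of $s_0$-shiftable sets began in Wohofsky's thesis~\cite[Chapter~6]{Wohofsky}. The \emph{Marczewski Borel Conjecture} (MBC) asserts that all of them are countable. The strongest earlier results we know of are due to Brendle and Wohofsky. They proved in ZFC that no set of size $\cc$ is $s_0$-shiftable, in any Polish group \cite[Theorem~2 and Section~3]{BW}, so that CH implies MBC. By a separate forcing argument they showed that MBC holds in $\twoom$ in the Cohen model over a ground model of GCH \cite[Theorem~4]{BW}.

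On the other hand, sets of size less than $\cov(s_0)$ are trivially $s_0$-shiftable. This left the range $\cov(s_0) \leq |X| < \cc$ undecided in general. Brendle and Wohofsky asked whether, consistently, $s_0$-shiftability depends on more than cardinality, and whether the $s_0$-shiftable sets can fail to be an ideal \cite[Question~5]{BW}.

\subsection{The results}

Our main theorem says that whatever can be covered by $\kappa$ Marczewski null sets can be covered by $\kappa$ translates of a single one, and that the translations may be prescribed arbitrarily.

\begin{thm}\label{thm:main}
(ZFC) Let $G$ be an uncountable Polish group, and let $A, X \sub G$ with $X \neq \emptyset$. The following are equivalent:
\begin{enumerate}[(1)]
\item $A$ is the union of at most $|X|$ Marczewski null sets;
\item $A \sub XY$ for some $Y \in s_0$;
\item $A \sub YX$ for some $Y \in s_0$.
\end{enumerate}
\end{thm}

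The proof occupies Section~\ref{sec:ZFC}. Taking $A = G$, or letting $A$ range over the sets outside $s_0$, we obtain:

\begin{cor}\label{cor:characterization}
Let $G$ be an uncountable Polish group and $X \sub G$. Then
\begin{align*}
X \text{ is $s_0$-shiftable} &\iff |X| < \cov(s_0),\\
X \text{ is $s_0$-additive} &\iff |X| < \add(s_0).
\end{align*}
In particular, MBC is equivalent to $\cov(s_0) = \aleph_1$.
\end{cor}

Both parts of \cite[Question~5]{BW} therefore have a negative answer. By~\eqref{eq:bounds}, the cardinal $\cc$ in the ZFC theorem of Brendle and Wohofsky can be lowered to $\cf(\cc)$. Moreover, MBC does not depend on the group, and the left and right versions of $s_0$-shiftability agree, a point left open in \cite[Section~3]{BW}.

The method is not confined to the Marczewski ideal. In Section~\ref{sec:Silver} we apply it to the ideal $v_0$ of Silver null subsets of $\twoom$.

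\begin{thm}\label{thm:Silver}
(ZFC) Let $A, X \sub \twoom$ with $X \neq \emptyset$. Then $A \sub X + Y$ for some $Y \in v_0$ if and only if $A$ is the union of at most $|X|$ members of $v_0$. Hence $X$ is $v_0$-shiftable if and only if $|X| < \cov(v_0)$, and $v_0$-additive if and only if $|X| < \add(v_0)$.
\end{thm}

The two remaining questions of~\cite{BW} concern the following notions \cite[Definition~9]{BW}. Let $\mu$ be a finite or infinite cardinal. A set $Y \sub \twoom$ is \emph{${<}\mu$-transitively Marczewski null} if each Cantor set contains a Cantor set all of whose translates meet $Y$ in fewer than $\mu$ points. With ``at most $\mu$ points'' we get the \emph{${\leq}\mu$-transitively Marczewski null} sets.

Brendle and Wohofsky showed that, if $\cc$ is a successor or singular, then each set of size $\cc$ has a subset of size $\cc$ which is ${\leq}\mu$-transitively Marczewski null for some $\mu < \cc$. They asked about weakly inaccessible $\cc$ \cite[Question~17]{BW}. They also asked how these notions depend on $\mu$, and whether they differ from being Marczewski null \cite[Question~10]{BW}. Section~\ref{sec:transitive} gives the answers.

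\begin{thm}\label{thm:transitive}
(ZFC)
\begin{enumerate}[(i)]
\item Every $X \sub \twoom$ of size $\cc$ has a ${\leq}2$-transitively Marczewski null subset of size $\cc$.
\item For every cardinal $\mu$ with $1 \leq \mu \leq \cc$, some $Y \in s_0$ is ${\leq}\mu$-transitively but not ${<}\mu$-transitively Marczewski null.
\end{enumerate}
\end{thm}

So the classes of ${<}\mu$-transitively Marczewski null sets, for $1 \leq \mu \leq \cc$, increase strictly with $\mu$, and all of them are properly contained in $s_0$.

Finally, Section~\ref{sec:models} provides new models of MBC.

\begin{cor}\label{cor:models}
In each of the following situations, MBC holds in all uncountable Polish groups, and all $v_0$-shiftable sets are countable:
\begin{enumerate}[(i)]
\item $\cf(\cc) = \aleph_1$;
\item the universe arises from an arbitrary model of ZFC by adding uncountably many Cohen reals, or by adding uncountably many random reals with the measure algebra.
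\end{enumerate}
\end{cor}

\subsection{Preliminaries on null ideals}

In order to treat $s_0$ and $v_0$ together, we isolate the properties that the proofs use. Let $G$ be any group of size $\cc$. Call $P, Q \sub G$ \emph{orthogonal} if $Pg \cap Q$ is countable for all $g \in G$. This relation is symmetric, and it persists when either set is replaced by a subset or by a right translate.

\begin{defi}\label{defi:admissible}
Let $\PP$ be a family of $\cc$ nonempty subsets of $G$, whose members we call \emph{conditions}. We say that $\PP$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item\label{ax:invariant} left and right translates of conditions are conditions;
\item\label{ax:intersection} the intersection of two conditions is countable or contains a condition;
\item\label{ax:splitting} every condition contains $\cc$ conditions which are pairwise disjoint and pairwise orthogonal.
\end{enumerate}
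\end{defi}

We write $Q \leq P$ if $Q$ is a condition contained in $P$. A set $D \sub \PP$ is \emph{dense} if every condition contains a member of $D$, and \emph{open} if $Q \leq P \in D$ implies $Q \in D$. Let
\[
\I(\PP) := \{ Y \sub G : \forall P \in \PP \ \exists Q \leq P \ (Q \cap Y = \emptyset) \}.
\]
This is an ideal, and by~\ref{ax:invariant} it is invariant under translations on both sides. The next two facts are standard.

\begin{propos}\label{propos:basic}
Let $\PP$ be admissible and $Y \sub G$.
\begin{enumerate}[(i)]
\item If $|Y| < \cc$, then $Y \in \I(\PP)$.
\item If $\{P \in \PP : P \cap Y \in \I(\PP)\}$ is dense, then $Y \in \I(\PP)$.
\end{enumerate}
\end{propos}

\begin{proof}
In (i), the set $Y$ cannot meet all of the $\cc$ disjoint conditions given by~\ref{ax:splitting}. For (ii), given $P$, first take $Q \leq P$ with $Q \cap Y \in \I(\PP)$, and then $R \leq Q$ missing $Q \cap Y$. Then $R$ misses $Y$.
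\end{proof}

\section{The ZFC characterization}\label{sec:ZFC}

Here we prove Theorem~\ref{thm:main}. The new case is $|X| < \cc$, and the plan for it is as follows. Using the subgroup generated by $X$, we cut $G$ into $|X|$ tiles, in such a way that a set is null as soon as its trace on every tile is null. Then we cut $A$ into $|X|$ null pieces, each inside one tile, and use elements of $X^{-1}$ to move these pieces into pairwise different tiles.

In Subsections~\ref{subsec:selector}--\ref{subsec:large}, we fix a group $G$ of size $\cc$ and an admissible family $\PP$, and we write $\I$ for $\I(\PP)$.

\subsection{Selectors for small subgroups}\label{subsec:selector}

Let $H$ be a subgroup of $G$. A \emph{partial selector} for $H$ is a set meeting each coset $Hz$ at most once, and a \emph{selector} is a set meeting each such coset exactly once. If $T$ is a selector, then the sets $hT$ with $h \in H$ partition $G$.

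Miller and Popvassilev~\cite{MP} constructed a Marczewski measurable Vitali set, that is, a Marczewski measurable selector for $\mathbb Q$ in $\mathbb R$. The following lemma is a version of their result for subgroups of any size below $\cc$.

\begin{lem}\label{lem:selector}
Let $H$ be a subgroup of $G$ with $|H| < \cc$, and suppose that
\begin{equation}\label{eq:partial}
\text{the conditions which are partial selectors for $H$ are dense.}
\end{equation}
Then $H$ has a selector $T$ such that for every $P \in \PP$ there are $Q \leq P$ and $h \in H$ with $Q \sub hT$. Consequently, for all $Y \sub G$,
\begin{equation}\label{eq:local}
Y \in \I \iff \forall h \in H \ (Y \cap hT \in \I).
\end{equation}
\end{lem}

\begin{proof}
Let $\PP = \{P_\alpha : \alpha < \cc\}$. By recursion we choose sets $Q_\alpha \in \PP \cup \{\emptyset\}$ such that each $Q_\alpha$ is a partial selector and the sets $HQ_\alpha$ are pairwise disjoint. At stage $\alpha$ there are two cases.

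\underline{Case 1}: $P_\alpha \cap hQ_\beta$ is uncountable for some $h \in H$ and $\beta < \alpha$. Put $Q_\alpha := \emptyset$.

\underline{Case 2}: All these intersections are countable. Then
\[
B := P_\alpha \cap \bigcup_{\beta < \alpha} HQ_\beta
\]
has size at most $|H| \cdot |\alpha| \cdot \aleph_0$, which is less than $\cc$ whether or not $\cc$ is regular. By Proposition~\ref{propos:basic}(i) and~\eqref{eq:partial}, there is a partial selector $Q_\alpha \leq P_\alpha$ missing $B$. For $\beta < \alpha$ we have $Q_\alpha \cap HQ_\beta = \emptyset$, and hence $HQ_\alpha \cap HQ_\beta = \emptyset$.

This completes the recursion. The union of the $Q_\alpha$ is a partial selector. Extend it to a selector $T$. If Case~2 occurred at stage $\alpha$, then $Q_\alpha \leq P_\alpha$ and $Q_\alpha \sub T$. If Case~1 occurred, with witnesses $h$ and $\beta$, then $hQ_\beta$ is a condition by~\ref{ax:invariant}, and by~\ref{ax:intersection} there is a condition inside $P_\alpha \cap hQ_\beta \sub P_\alpha \cap hT$. So $T$ is as required, and \eqref{eq:local} follows from Proposition~\ref{propos:basic}(ii).
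\end{proof}

\subsection{Sets of size less than continuum}\label{subsec:small}

\begin{lem}\label{lem:small}
Let $X \sub G$ have infinite cardinality $\kappa < \cc$, and suppose that the subgroup $H$ generated by $X$ satisfies~\eqref{eq:partial}. If $A_\xi \in \I$ for all $\xi < \kappa$, then there is $Y \in \I$ with $\bigcup_{\xi < \kappa} A_\xi \sub XY$.
\end{lem}

\begin{proof}
We have $|H| = \kappa$. Take $T$ from Lemma~\ref{lem:selector}, and enumerate $\kappa \times H$ as $\{(\xi_i, h_i) : i < \kappa\}$. Recursively choose $x_i \in X$ such that the elements
\[
k_i := x_i^{-1} h_i \in H \qquad (i < \kappa)
\]
are pairwise distinct. This can be done, because $x_i$ only has to avoid the set $\{h_i k_j^{-1} : j < i\}$, which has fewer than $|X|$ elements. Define
\[
Y_i := x_i^{-1} (A_{\xi_i} \cap h_i T) \qquad\text{and}\qquad Y := \bigcup_{i < \kappa} Y_i .
\]
Then $Y_i \in \I$ and $Y_i \sub k_i T$. Since the sets $hT$ are pairwise disjoint and the $k_i$ are distinct, $Y \cap hT$ equals $Y_i$ if $h = k_i$, and is empty if $h$ is none of the $k_i$. Thus $Y \in \I$ by~\eqref{eq:local}.

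Now let $z \in A_\xi$. There is $h \in H$ with $z \in hT$, and there is $i$ with $(\xi_i, h_i) = (\xi, h)$. Then $z \in x_i Y_i \sub XY$.
\end{proof}

\subsection{Sets of size continuum}\label{subsec:large}

For $s_0$, the case $|X| = \cc$ is the theorem of Brendle and Wohofsky. We need it for admissible families in general, and the next lemma will be used again in Section~\ref{sec:transitive}, so we give a full proof. It treats regular and singular $\cc$ at once. The idea of telling conditions apart by the sizes of their intersections with translates of the given set comes from the singular case in~\cite[Lemma~16]{BW}.

\begin{lem}\label{lem:dense}
Let $Z \sub G$ with $|Z| = \cc$. There is an open dense set $D \sub \PP$, closed under right translations, such that $Z$ is not covered by fewer than $\cc$ members of~$D$.
\end{lem}

\begin{proof}
Define the \emph{weight} of a condition $P$ to be the cardinal
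\[
w(P) := \sup \{ |Pg \cap Z| : g \in G \}.
\]
Then $w(Pg) = w(P)$ for all $g$, and $Q \leq P$ implies $w(Q) \leq w(P)$. Let $E$ be the set of all $P \in \PP$ such that $w(Q) = w(P)$ for every $Q \leq P$. This set is open and closed under right translations. It is dense, since below any condition we may pick one of least possible weight. Put $W := \{w(P) : P \in E\}$.

\underline{Case 1}: $\lambda := \sup W < \cc$. Then $\theta$ members of $E$ cover at most $\theta \cdot \lambda$ points of $Z$, so $D := E$ works.

\underline{Case 2}: $\sup W = \cc$. For each $\nu \in W$ pick $P_\nu \in E$ of weight $\nu$. If $\nu \neq \nu'$, then $P_\nu$ and $P_{\nu'}$ are orthogonal. For otherwise, by~\ref{ax:intersection}, some $P_\nu g \cap P_{\nu'}$ would contain a condition, whose weight would be both $\nu$ and $\nu'$. By~\ref{ax:splitting}, choose pairwise orthogonal conditions $Q_{\nu,\xi} \leq P_\nu$ for $\xi < \cc$. Then the whole family $(Q_{\nu,\xi} : \nu \in W,\ \xi < \cc)$ is pairwise orthogonal.

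Let $D$ consist of the conditions that are orthogonal to $Q_{\nu,\xi}$ for all but at most one pair $(\nu,\xi)$. This set is open and closed under right translations. To see that it is dense, let $P \in \PP \setminus D$. Then some $P \cap Q_{\nu,\xi}\, g$ is uncountable, so it contains a condition. That condition is orthogonal to all other members of the family, and therefore belongs to $D$.

Finally, let $D' \sub D$ with $|D'| < \cc$, and put $\theta := |D'| + \aleph_0 < \cc$. Choose $\nu \in W$ with $\nu > \theta$. By the definition of $D$, there is $\xi < \cc$ such that $Q := Q_{\nu,\xi}$ is orthogonal to every member of $D'$. As $w(Q) = \nu > \theta$, there is $g \in G$ with $|Qg \cap Z| > \theta$. But orthogonality gives $|Qg \cap \bigcup D'| \leq \theta$. Hence $D'$ does not cover $Z$.
\end{proof}

The rest is the diagonalization of \cite[Lemma~8]{BW}.

\begin{lem}\label{lem:large}
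If $X \sub G$ and $|X| = \cc$, then $XY = G$ for some $Y \in \I$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:dense} to $Z := X^{-1}$, and write $D = \{P_\alpha : \alpha < \cc\}$ and $G = \{z_\alpha : \alpha < \cc\}$. For each $\alpha$, the sets $P_\beta z_\alpha^{-1}$ with $\beta \leq \alpha$ belong to $D$, so there is $x_\alpha \in X$ such that $x_\alpha^{-1}$ lies in none of them. Put $y_\alpha := x_\alpha^{-1} z_\alpha$ and $Y := \{y_\alpha : \alpha < \cc\}$. Then $XY = G$. Moreover, $Y \cap P_\beta \sub \{y_\alpha : \alpha < \beta\}$ for every $\beta$, so $Y \in \I$ by Proposition~\ref{propos:basic}.
\end{proof}

\subsection{Cantor sets in Polish groups}\label{subsec:Polish}

Now let $G$ be an uncountable Polish group, and let $\PP$ be the family of its Cantor subsets. Then $|G| = |\PP| = \cc$ and $\I(\PP) = s_0$.

Call $P \sub G$ \emph{weakly skew} if $P \cap gP$ and $P \cap Pg$ are finite for all $g \neq e$. This property passes to subsets. It is a weakening of skewness in the sense of \cite[Section~3]{BW}, and the next lemma follows from \cite[Lemma~22]{BW}. We include a short derivation from Mycielski's theorem (\cite{Mycielski}; see also \cite[Theorem~19.1]{Kechris}), which we use in this form: if $P$ is a Cantor set and $N \sub P^n$ is meager, then there is a Cantor set $Q \sub P$ such that no $n$-tuple of pairwise distinct points of $Q$ lies in $N$.

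\begin{lem}\label{lem:skew}
Every Cantor set $P \sub G$ contains a weakly skew Cantor set.
\end{lem}

\begin{proof}
The set $N := \{(x,y,u,v) \in P^4 : xy^{-1} = uv^{-1}\}$ is closed. It has empty interior in $P^4$, because $x$ is determined by $y,u,v$ and $P$ has no isolated points. Take $Q$ from Mycielski's theorem, and let $g \neq e$.

Suppose that $Q \cap gQ$ is infinite. Then there are infinitely many $y$ with $y, gy \in Q$. Fix one, and fix another one, $v$, outside $\{y, gy, g^{-1}y\}$. Then $(gy, y, gv, v) \in N$ has four distinct entries from $Q$, a contradiction. In the same way, if $Q \cap Qg$ is infinite, we find four distinct points $x, y, xg, yg$ in $Q$. Since $(x, y, xg, yg) \in N$, this is impossible too.
\end{proof}

\begin{lem}\label{lem:Cantor}
The family $\PP$ is admissible, and every subgroup $H$ of $G$ with $|H| < \cc$ satisfies~\eqref{eq:partial}.
\end{lem}

\begin{proof}
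Translations are homeomorphisms, which gives~\ref{ax:invariant}. Every uncountable compact subset of $G$ contains a Cantor set, which gives~\ref{ax:intersection}. By Lemma~\ref{lem:skew}, it suffices to check the other assertions below a weakly skew condition $P$.

For~\ref{ax:splitting}, partition $P$ into Cantor sets $Q_\xi$, $\xi < \cc$. If $\xi \neq \eta$, then $Q_\xi\, g \cap Q_\eta$ is empty for $g = e$, and is contained in the finite set $Pg \cap P$ for $g \neq e$.

For~\eqref{eq:partial}, note that $B := \bigcup \{P \cap hP : h \in H \setminus \{e\}\}$ has size at most $|H| \cdot \aleph_0 < \cc$. So some $Q \leq P$ misses $B$. If $x, y \in Q$ and $x = hy$ with $h \in H \setminus \{e\}$, then $x \in B$, which is impossible. Thus $Q$ is a partial selector for $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of (2) and (3) implies (1), because $s_0$ is closed under translations and subsets.

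Assume (1). If $X$ is countable, then $A \in s_0$, and $Y := x^{-1}A$ witnesses (2) for any $x \in X$. If $\aleph_0 < |X| < \cc$, then (2) follows from Lemmas~\ref{lem:Cantor} and~\ref{lem:small}. If $|X| = \cc$, it follows from Lemmas~\ref{lem:Cantor} and~\ref{lem:large}.

Statement (1) also holds for $A^{-1}$ and $X^{-1}$. By what we have just shown, $A^{-1} \sub X^{-1}Y$ for some $Y \in s_0$. Then $A \sub Y^{-1}X$ and $Y^{-1} \in s_0$, which proves~(3).
\end{proof}

\section{The Silver ideal}\label{sec:Silver}

For $a \sub \omega$, let $C_a$ be the subgroup of $\twoom$ consisting of the sequences that vanish outside $a$. A \emph{Silver set} is a coset $t + C_a$ with $t \in \twoom$ and $a$ infinite. If $\mathbb V$ denotes the family of all Silver sets, then the \emph{Silver ideal} is $v_0 := \I(\mathbb V)$. It is a $\sigma$-ideal (see~\cite{Brendle}).

Condition~\eqref{eq:partial} can fail here: no Silver set is a partial selector for the countable group $\mathrm{Fin}$ of finitely supported sequences. The next lemma shows that it is enough to stay away from this group.

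\begin{lem}\label{lem:Silver}
The family $\mathbb V$ is admissible, and every subgroup $H$ of $\twoom$ with $|H| < \cc$ and $H \cap \mathrm{Fin} = \{0\}$ satisfies~\eqref{eq:partial} with respect to $\mathbb V$.
\end{lem}

\begin{proof}
Clearly $|\mathbb V| = \cc$, and \ref{ax:invariant} holds. The intersection of a coset of $C_a$ with a coset of $C_b$ is empty or a coset of $C_{a \cap b}$. In the latter case it is finite if $a \cap b$ is finite, and a Silver set otherwise. This proves~\ref{ax:intersection}, and it shows that cosets of $C_a$ and $C_b$ are orthogonal when $a \cap b$ is finite.

Given a Silver set $t + C_a$, split $a$ into two infinite sets $a'$ and $a''$. Choose infinite sets $b_\xi \sub a'$, $\xi < \cc$, with pairwise finite intersections, and pairwise distinct points $u_\xi \in C_{a''}$. The Silver sets
\[
Q_\xi := t + u_\xi + C_{b_\xi} \sub t + C_a
\]
witness~\ref{ax:splitting}.

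Let $H$ be as in the statement. A nonzero element of $H$ has infinite support, so it lies in $C_{b_\xi}$ for at most one $\xi$. Hence $H \cap C_{b_\xi} = \{0\}$ for some $\xi$, and then $Q_\xi$ is a partial selector for $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Silver}]
As before, one direction is immediate. So let $A$ be the union of at most $|X|$ members of $v_0$. If $X$ is countable, take $Y := x + A$ for some $x \in X$. If $|X| = \cc$, use Lemmas~\ref{lem:Silver} and~\ref{lem:large}.

Suppose that $\aleph_0 < |X| < \cc$. View $\twoom$ as a vector space over the two-element field, and let $X'$ be a maximal subset of $X$ which is linearly independent modulo $\mathrm{Fin}$. The group $H$ generated by $X'$ satisfies $H \cap \mathrm{Fin} = \{0\}$ and $X \sub H + \mathrm{Fin}$. Since $X$ is uncountable, the inclusion yields $|X'| = |X|$. By Lemmas~\ref{lem:Silver} and~\ref{lem:small}, there is $Y \in v_0$ with $A \sub X' + Y \sub X + Y$.
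\end{proof}

Bodies of Miller trees and of Laver trees do not satisfy~\ref{ax:intersection}, so our argument does not settle the following.

\begin{ques}
Does ZFC prove the analogue of Theorem~\ref{thm:main} for the Miller ideal or the Laver ideal on the group ${}^\omega \mathbb Z$?
\end{ques}

\section{Transitively Marczewski null sets}\label{sec:transitive}

In this section we prove Theorem~\ref{thm:transitive}. The group is $\twoom$ and the conditions are its Cantor subsets, which we enumerate as $\{P_\alpha : \alpha < \cc\}$.

\subsection{Thinning out a set of size continuum}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}(i)]
For a weakly skew condition $P$ and a set $F \sub \twoom$, let
\[
L(P,F) := \{ t \in \twoom : |(P + t) \cap F| \geq 2 \}.
\]
For $x \neq y$, the set of all $t$ with $x, y \in P + t$ is $(P + x) \cap (P + y)$, which is finite. Hence
\begin{equation}\label{eq:L}
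|L(P,F)| \leq |F| + \aleph_0 .
\end{equation}

Take $D$ from Lemma~\ref{lem:dense} for $Z := X$. We recursively choose weakly skew conditions $Q_\alpha \leq P_\alpha$ in $D$ and points $x_\alpha \in X$. At stage $\alpha < \cc$, let $X_\alpha := \{x_\beta : \beta < \alpha\}$.

First pick a weakly skew $P \leq P_\alpha$ in $D$. By~\eqref{eq:L}, the set $X_\alpha + L(P, X_\alpha)$ has size less than $\cc$, so we can choose $Q_\alpha \leq P$ missing it. For $t \in L(P, X_\alpha)$, the translate $Q_\alpha + t$ then misses $X_\alpha$. For all other $t$, even $P + t$ meets $X_\alpha$ at most once. Thus
\begin{equation}\label{eq:past}
|(Q_\alpha + t) \cap X_\alpha| \leq 1 \quad \text{for all } t \in \twoom .
\end{equation}
Next pick
\begin{equation}\label{eq:future}
x_\alpha \in X \setminus \Bigl( X_\alpha \cup \bigcup \{ Q_\beta + t : \beta \leq \alpha,\ t \in L(Q_\beta, X_\alpha) \} \Bigr).
\end{equation}
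To see that such a point exists, note that $D$ is translation-invariant. So each $Q_\beta + t$ belongs to $D$, and each point of $X_\alpha$ lies in a member of $D$. By~\eqref{eq:L}, the set removed in~\eqref{eq:future} is therefore covered by at most $|\alpha| + \aleph_0 < \cc$ members of $D$, and these do not cover $X$.

The set $X' := \{x_\alpha : \alpha < \cc\} \sub X$ has size $\cc$. Suppose that some $Q_\beta + t$ contains three points of $X'$, and let $\alpha$ be the largest of their indices. If $\alpha < \beta$, this contradicts~\eqref{eq:past} at stage $\beta$. If $\beta \leq \alpha$, then $t \in L(Q_\beta, X_\alpha)$ and $x_\alpha \in Q_\beta + t$, contrary to~\eqref{eq:future}. Since $Q_\beta \leq P_\beta$ for all $\beta$, the set $X'$ is ${\leq}2$-transitively Marczewski null.
\end{proof}

\subsection{Separating the notions}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}(ii)]
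For $\mu = 1$, take a singleton. Let $\mu \geq 2$. We construct $Y$ in $\twoom \times \twoom$, which is isomorphic to $\twoom$ as a topological group.

By part~(i), there is a ${\leq}2$-transitively Marczewski null set $R \sub \twoom$ of size $\cc$. Enumerate it without repetitions as $\{r_\alpha : \alpha < \cc\}$. By part~(i) and Proposition~\ref{propos:basic}, each $P_\alpha$ has a Marczewski null subset of size $\cc$, and hence a Marczewski null subset $Y_\alpha$ of size $\mu$. Put
\[
Y := \bigcup_{\alpha < \cc} \bigl( Y_\alpha \times \{r_\alpha\} \bigr).
\]
Every Cantor subset of $\twoom \times \{0\}$ has the form $P_\alpha \times \{0\}$, and its translate by $(0, r_\alpha)$ contains $\mu$ points of $Y$. So $Y$ is not ${<}\mu$-transitively Marczewski null.

Now let $P \sub \twoom \times \twoom$ be a Cantor set. We find a Cantor set $Q \sub P$ such that every translate of $Q$ meets $Y$ in a Marczewski null set of size at most $\mu$. In view of Proposition~\ref{propos:basic}(ii), this will finish the proof. Let $\pi$ be the projection to the second coordinate.

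\underline{Case 1}: $\pi$ is constant on some Cantor set $Q \sub P$. Then each translate of $Q$ meets $Y$ in a subset of a single set $Y_\alpha \times \{r_\alpha\}$, so $Q$ is as desired.

\underline{Case 2}: There is no such set. Then the closed set $\{(p,q) \in P^2 : \pi(p) = \pi(q)\}$ has empty interior in $P^2$. By Mycielski's theorem, $\pi$ is injective on some Cantor set $P' \sub P$, and so it maps $P'$ homeomorphically onto $\pi[P']$. Choose a Cantor set $S \sub \pi[P']$ all of whose translates meet $R$ at most twice, and put $Q := P' \cap \pi^{-1}[S]$. For every $t \in \twoom \times \twoom$, the map $\pi$ sends $(Q + t) \cap Y$ injectively into $(S + \pi(t)) \cap R$. Hence $|(Q + t) \cap Y| \leq 2 \leq \mu$.
\end{proof}

\section{Models of the Marczewski Borel Conjecture}\label{sec:models}

By Corollary~\ref{cor:characterization} and Theorem~\ref{thm:Silver}, the proof of Corollary~\ref{cor:models} comes down to computing two covering numbers. We use a familiar coding device, which also appears in the last proof of~\cite{BW}. A \emph{Turing ideal} is a nonempty subset of $\twoom$ that is closed under joins and closed downwards under Turing reducibility.

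\begin{lem}\label{lem:chain}
Suppose that $\twoom$ is the union of an increasing chain $(J_\xi : \xi < \omega_1)$ of Turing ideals, none of which is all of $\twoom$. Then every $J_\xi$ belongs to $s_0 \cap v_0$. In particular, $\cov(s_0) = \cov(v_0) = \aleph_1$.
\end{lem}

\begin{proof}
Fix $\xi$ and a Cantor set $P \sub \twoom$, and let $p$ be the tree of finite initial segments of elements of $P$, coded as a real. Choose $\eta \geq \xi$ with $p \in J_\eta$, and choose $f \in \twoom \setminus J_\eta$. For $x \in P$, let $d(x) \in \twoom$ list the directions that $x$ takes at the successive splitting nodes of $p$ through which it passes. Then $d : P \to \twoom$ is a homeomorphism, so
\[
Q := \{ x \in P : \forall n \ d(x)(2n) = f(n) \}
\]
is a Cantor set. If $P$ is a Silver set, then so is $Q$, because it is obtained by fixing every second free coordinate. For every $x \in Q$, the real $f$ is computable from $x$ and $p$, and therefore $x \notin J_\eta$. Hence $Q \cap J_\xi = \emptyset$.
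\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
We have to show that $\cov(s_0) = \cov(v_0) = \aleph_1$. In situation~(i), the space $\twoom$ is a union of $\aleph_1$ sets of size less than $\cc$, and Proposition~\ref{propos:basic}(i) applies to both ideals.

In situation~(ii), let $\kappa \geq \aleph_1$ be the number of reals added, and index them in the ground model by $\omega_1 \times \kappa$. For $\xi < \omega_1$, let $J_\xi$ be the set of reals of the intermediate extension given by the coordinates in $\xi \times \kappa$. These sets form an increasing chain of Turing ideals, and the generic real with index $(\xi, 0)$ is not in $J_\xi$. Both forcings are ccc, so $\omega_1$ is preserved, and every real has a name that depends on only countably many coordinates. Thus every real lies in some $J_\xi$, and Lemma~\ref{lem:chain} applies.
\end{proof}

\begin{thebibliography}{99}

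\bibitem{Brendle}
J.~Brendle, \emph{Strolling through paradise}, Fund. Math. 148 (1995), 1--25.

\bibitem{BW}
J.~Brendle and W.~Wohofsky, \emph{Borel Conjecture for the Marczewski ideal}, arXiv:2401.04300 (2024). Statement numbers refer to the arXiv version.

\bibitem{Carlson}
T.~J. Carlson, \emph{Strong measure zero and strongly meager sets}, Proc. Amer. Math. Soc. 118 (1993), 577--586.

\bibitem{Cieslak}
A.~Cie\'slak, \emph{Combinatorics of translations of meager and closed measure zero sets}, arXiv:2609.28669 (2026).

\bibitem{CPZ}
A.~Cie\'slak, D.~Perkowska and S.~\.Zeberski, \emph{On Star operation and some ideals on the Baire space}, arXiv:2606.01180 (2026).

\bibitem{GMS}
F.~Galvin, J.~Mycielski and R.~M. Solovay, \emph{Strong measure zero and infinite games}, Arch. Math. Logic 56 (2017), 725--732.

\bibitem{JMS}
H.~Judah, A.~W. Miller and S.~Shelah, \emph{Sacks forcing, Laver forcing, and Martin's axiom}, Arch. Math. Logic 31 (1992), 145--161.

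\bibitem{Kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Laver}
R.~Laver, \emph{On the consistency of Borel's conjecture}, Acta Math. 137 (1976), 151--169.

\bibitem{Marczewski}
E.~Marczewski (Szpilrajn), \emph{Sur une classe de fonctions de M.~Sierpi\'nski et la classe correspondante d'ensembles}, Fund. Math. 24 (1935), 17--34.

\bibitem{MP}
A.~W. Miller and S.~G. Popvassilev, \emph{Vitali sets and Hamel bases that are Marczewski measurable}, Fund. Math. 166 (2000), 269--279.

\bibitem{Mycielski}
J.~Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

\bibitem{Wohofsky}
W.~Wohofsky, \emph{Special sets of real numbers and variants of the Borel Conjecture}, PhD thesis, Technische Universit\"at Wien, 2013.

\end{thebibliography}

\end{document}
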